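# Finite quotients of arithmetic fundamental groups detect $p$-adic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a uniform, finite form of the $p$-adic section conjecture. Given a $p$-adic local field $k$ and $g\ge 2$, there is a single finite characteristic quotient of the surface group of genus $g$ with the following property: an arbitrary proper curve of genus $g$ over $k$ has a rational point exactly when the associated extension of $G_k$ by this finite group splits. We also characterise the geometric sections at every finite level, and show that the finite quotient must depend on $k$.

## §0. Introduction/Statement of the Main Results

The $p$-adic section conjecture identifies the rational points of a proper hyperbolic curve over a $p$-adic local field with the conjugacy classes of sections of its arithmetic fundamental group. Its birational form was proved in [Koenigsmann2], and sections were localised at valuations in [Pop-Stix]. A proof of the conjecture has recently been given in [OpenAI].

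Saïdi asked how much of the fundamental group is needed to detect rational points (cf. [Saïdi], §0). Several infinite quotients are known to carry non-geometric sections: the geometrically pro-$p$ quotient ([Hoshi]), the geometrically prime-to-$p$ quotient ([Saïdi1]), and the geometrically metabelian quotient ([Saïdi]). For function fields there is a positive answer in the form of a lifting criterion. When the base field contains $\mu_p$, a section of the $\mathbb Z/p$-abelian Galois group is geometric if it lifts to the $\mathbb Z/p$-metabelian one ([Pop]).

We prove a lifting criterion for étale fundamental groups. It involves only a *finite* quotient of the geometric fundamental group, and this quotient is *the same for all curves of a given type*. We use the following notation.

- Curves over fields of characteristic $0$ are smooth and geometrically connected, unless they are called stable or arise as reductions. A curve has type $(g,r)$ if it is the complement of $r$ geometric points in a proper curve of genus $g$. It is **hyperbolic** if $2g-2+r>0$. For a curve $X$ over $F$ we write $\overline X=X_{\overline F}$, and we write its fundamental exact sequence as
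$$1\to\Delta_X\to\Pi_X\to G_F\to1.$$

- For $N\ge1$, let $\Delta_X(N)$ be the intersection of the open normal subgroups of $\Delta_X$ of index at most $N$. Dividing by it gives
$$1\to\Delta_X[N]\to\Pi_X[N]\to G_F\to1.$$
The group $\Delta_X[N]$ is **finite**, and its isomorphism class depends only on $(g,r,N)$.

- A **section of level $N$** is a continuous homomorphic section of $\Pi_X[N]\to G_F$. It is **geometric** if it is induced by a point of $X(F)$.

- Throughout, $k$ is a finite extension of $\mathbb Q_p$.

**Theorem A.** *Let $2g-2+r>0$ and $n\ge1$. There is an integer $N=N(k,g,r,n)\ge n$ such that, for every curve $X$ of type $(g,r)$ over $k$, a section of level $n$ is geometric if and only if it lifts to a section of level $N$. In particular, for $N=N(k,g,r,1)$,*
$$X(k)\neq\emptyset\iff \Pi_X[N]\to G_k\ \text{ splits}.$$

For proper $X$, compactness of $X(k)$ shows that Theorem A contains the assertion that all sections of $\Pi_X$ are geometric. Conversely, that assertion formally gives only an integer $N$ depending on $X$. The content of Theorem A is that $N$ stays bounded as $X$ degenerates.

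**Corollary B.** *(i) There is an integer $N'=N'(k,g,r)$ such that the existence of a $k$-point on a hyperbolic curve $X$ of type $(g,r)$ depends only on the outer action of $G_k$ on the finite group $\Delta_X[N']$.*

*(ii) Theorem A holds over every field elementarily equivalent to $k$. Consequently, if $F$ is any field whose absolute Galois group is isomorphic to that of a $p$-adic local field, then a hyperbolic curve $X$ over $F$ has a rational point if and only if $\Pi_X\to G_F$ splits.*

We deduce these statements from the following result, which treats all limits of curves over $k$ at once.

**Theorem C.** *Let $K$ be the ultrapower of $k$ for a non-principal ultrafilter on the positive integers, and let $X$ be a hyperbolic curve over $K$. Every section of $\Pi_X\to G_K$ arises from a point of $X(K)$.*

The level in Theorem A cannot be bounded independently of $p$. Unlike in Pop's theorem, it cannot be bounded for fixed $p$ either.

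**Theorem D.** *Let $g\ge3$ and $N\ge1$. There are finite extensions $k_p/\mathbb Q_p$, with $k_p=\mathbb Q_p$ for almost all $p$, with the following property. Over every finite extension of $k_p$ there is a proper curve of genus $g$ which has a section of level $N$ and no rational point.*

The difficulty in Theorem C is that the thickness of a node may tend to infinity in $\mathbb R$ while tending to $0$ in $\widehat{\mathbb Z}$. The tame monodromy, on which localisation of sections depends, then disappears in the limit. Theorem D exploits the same loss of monodromy. We show that passing to a sufficiently large étale cover restores it at every node.

The proof uses two substantial theorems, both cited from preprints.

**(SC)** ([OpenAI], main theorem.) For a proper curve $C$ of genus at least $2$ over $k$, every section of $\Pi_C\to G_k$ arises from a point of $C(k)$.

**(RNS)** ([Mochizuki-Tsujimura], Theorem A and Proposition 2.4(iv).) Given a proper curve of genus at least $2$ over $\overline k$ and a semistable model of it, there is a connected finite étale cover whose stable model maps to the given model.

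Some of the methods are also borrowed. The use of the covers attached to a section goes back to [Tamagawa]. Proposition 2.3 adapts the strategy of [Pop-Stix], which studies inertia in the pro-$\ell$ fundamental groups of all covers. Its hypothesis is a form of the nodal nondegeneracy of [Hoshi-Mochizuki]. Degenerations are used to obstruct sections in [Li-Litt-Salter-Srinivasan], and the unramified sections in §3 follow the idea of the prime-to-$p$ examples of [Saïdi1].

We obtain no explicit value of $N$, and we do not decide whether it can be taken independent of $g$. The section conjecture over number fields is not settled here.

## §1. Proof of Theorem A and Corollary B

In this section we assume Theorem C.

Let $X$ be a hyperbolic curve over a field $F$ of characteristic $0$, and $t$ a section of level $N$. The open subgroup $t(G_F)\subset\Pi_X[N]$ defines a geometrically connected étale cover $X_t\to X$.

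**Fact 1.1.** *(i) The section $t$ is geometric if and only if $X_t(F)\ne\emptyset$.*

*(ii) A section of level $N$ exists if and only if $X$ has a geometrically connected finite étale cover which, over $\overline F$, is Galois with group isomorphic to $\Delta_X[N]$.*

*Proof.* A rational point lifts to $X_t(F)$ exactly when one of its decomposition groups in $\Pi_X[N]$ equals $t(G_F)$. This proves (i).

The cover $X_t$ has the property in (ii). Conversely, the kernel of any surjection $\Delta_X\to\Delta_X[N]$ is an intersection of normal subgroups of index at most $N$. It therefore contains $\Delta_X(N)$, and equals it by comparison of indices. So a cover as in (ii) gives a closed complement to $\Delta_X[N]$ in $\Pi_X[N]$. ∎

A proper curve of genus at least $2$ has a tricanonical embedding. Hence such curves of fixed genus, together with étale covers of fixed degree, are given by equations of bounded size. The conditions in Fact 1.1(ii) are constructible conditions on the coefficients. For $h\ge2$, the following assertion is therefore a first-order sentence about a field of characteristic $0$.

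$S(h,N)$: *every proper curve of genus $h$ having a section of level $N$ has a rational point.*

**Proposition 1.2.** *For every $h\ge2$ there is an $N$ such that $k$ satisfies $S(h,N)$.*

*Proof.* Otherwise, for each $i$ there is a proper curve $X_i$ of genus $h$ over $k$ which has a section of level $i$ and no rational point. Their ultraproduct is a proper curve $X$ of genus $h$ over $K$. By Łoś's theorem and Fact 1.1(ii), $X(K)=\emptyset$, and $X$ has a section of every level.

The group $G_K$ is isomorphic to $G_k$ (cf. the beginning of §2), so it is topologically finitely generated. The sections of level $N$ thus form an inverse system of non-empty finite sets. An element of its limit is a section of $\Pi_X$. This contradicts Theorem C. ∎

*Proof of Theorem A.* Geometric sections lift to every level. For the converse, choose $n'\ge n$ such that the cover of $\overline X$ defined by $\Delta_X(n')$ has a compactification of genus $h\ge2$. Choose $N_0$ such that $k$ satisfies $S(h,N_0)$.

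The group $\Delta_X(n')$ maps onto the level $N_0$ quotient of the fundamental group of this compactification. The kernel is open in $\Delta_X$, so it contains $\Delta_X(N)$ for some $N\ge n'$ depending only on its index. All these integers can be chosen in terms of $(k,g,r,n)$.

Now take a section of level $N$, with image $t$ at level $n'$. Let $Y$ be the compactification of $X_t$. The section takes values in $\Pi_{X_t}/\Delta_X(N)$, and so induces a section of $\Pi_Y[N_0]$. Hence $Y(k)\ne\emptyset$. By the implicit function theorem $Y(k)$ is infinite, so $X_t(k)\neq\emptyset$. Thus $t$ is geometric, and so is its image at level $n$. ∎

*Proof of Corollary B.* (i) Let $N=N(k,g,r,1)$. The group $\Delta_X$ has trivial centre. By compactness, for some $N'\geq N$ the centre of $\Delta_X[N']$ maps trivially to $\Delta_X[N]$. The quotient of $\Pi_X[N']$ by this centre is
$$\operatorname{Aut}(\Delta_X[N'])\times_{\operatorname{Out}(\Delta_X[N'])}G_k .$$
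The outer action therefore determines the further quotient $\Pi_X[N]\to G_k$, and Theorem A applies.

(ii) The proof of Theorem A from Proposition 1.2 used two properties of $k$: the sentence $S(h,N_0)$, and the fact that a curve of genus $h$ with a rational point has infinitely many. Both are preserved by elementary equivalence. Finally, a field whose absolute Galois group is that of a $p$-adic local field is $p$-adically closed ([Koenigsmann1], Theorem 4.1). It is thus elementarily equivalent to a finite extension of $\mathbb Q_p$. ∎

## §2. Proof of Theorem C

Normalise the valuation of $k$ to have value group $\mathbb Z$. It extends to a henselian valuation $v$ on $K$, with the same residue field and with value group the ultrapower $\mathbb Z^*$ of $\mathbb Z$.

Let $w$ be the coarsening of $v$ with value group $\mathbb Z^*/\mathbb Z$. It is henselian and trivial on $k$, and its value group is divisible. Its residue field is $k$, because bounded sequences in $k$ converge along the ultrafilter. As this residue field has characteristic $0$, every finite extension of $K$ is unramified for $w$. Hence
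$$\overline K=K\otimes_k\overline k,\qquad G:=G_K=G_k.$$
We extend $v$ and $w$ to $\overline K$. Then $v(\overline K^\times)=\mathbb Z^*\otimes\mathbb Q=\mathbb Z^*+\mathbb Q$. The inertia group $I\subset G_k$ acts trivially on the residue field of $(\overline K,v)$.

Fix a prime $\ell\ne p$. The equalities $\mathbb Z^*/\ell^n\mathbb Z^*=\mathbb Z/\ell^n\mathbb Z$ give a homomorphism $\mathbb Z^*\to\mathbb Z_\ell$. It extends to a $\mathbb Q$-linear map
$$\lambda:v(\overline K^\times)\to\mathbb Q_\ell$$
which is the identity on $\mathbb Q$.

**Lemma 2.1.** *Let $\tau$ generate a non-trivial pro-$\ell$ subgroup of $I$. There is an integer $j$ such that, for all $a\in\overline K^\times$, the $v$-unit $\tau(a)/a$ has residue $1$ if and only if $\lambda(v(a))\in\ell^{-j}\mathbb Z_\ell$.*

*Proof.* Write $a=a_0cu$, with $a_0\in K^\times$, $c\in\overline k^\times$ and $v(u)=0$. Then $\tau(a)/a$ and $\tau(c)/c$ have the same residue, and $\lambda(v(a))\equiv v(c)$ modulo $\mathbb Z_\ell$. The tame character of $\tau$ generates $\ell^j\mathbb Z_\ell(1)$ for some $j$. The residue of $\tau(c)/c$ is $1$ exactly when $\ell^jv(c)\in\mathbb Z_\ell$. ∎

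Let $Z$ be a proper hyperbolic curve over an algebraically closed valued field of characteristic $0$, whose valuation ring $\mathcal O$ may have any rank. As $\overline{\mathcal M}_g$ is proper, $Z$ has a unique stable model over $\mathcal O$. Semilinear automorphisms of $Z$ which preserve $\mathcal O$ act on this model. For a component $c$ of the special fibre, let $U_c$ be the complement in $c$ of all nodes of the special fibre. It is a hyperbolic curve. We need the following standard facts.

**Fact 2.2.** *(i) The henselian local ring of the model at a node is that of $\mathcal O[x,y]/(xy-a)$ at the origin, where $a$ is a non-zero element of the maximal ideal. The coordinates $x,y$ are unique up to their order and multiplication by units. The valuation of $a$ is called the **thickness** of the node.*

*(ii) A Galois étale cover of $Z$ of degree invertible in $\mathcal O$ extends to an admissible cover of stable models. This is a finite map, étale away from the nodes, which above a node has the form $x=x'^m$, $y=y'^m$ in suitable node coordinates. Every admissible Galois cover of the special fibre of such a degree arises in this way.*

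*(iii) Let $\Sigma$ be a non-empty set of primes invertible in $\mathcal O$, and consider the tower of Galois étale $\Sigma$-covers of $Z$. A compatible system of components above $c$ gives the universal pro-$\Sigma$ cover of $U_c$. The ramification indices above each node become divisible by every product of primes in $\Sigma$.*

For (i), see [Mochizuki1], §3. Statement (ii) holds because the stack of admissible $H$-covers is proper, flat and quasi-finite over $\overline{\mathcal M}_g$ once $|H|$ is inverted ([Abramovich-Corti-Vistoli], §§3–4). Statement (iii) is the injectivity of the vertex and edge groups in the admissible fundamental group ([Mochizuki2], Proposition 2.5 and Example 2.10).

For $Z$ over $\overline K$, write $Z_v$ and $Z_w$ for its two stable reductions. The $w$-stable model is a localisation of the $v$-stable model. Call a node of $Z_v$ **finite** if its thickness lies in $\mathbb Q$, and **infinite** otherwise. The nodes of $Z_w$ specialise bijectively to the infinite nodes. The dual graph of $Z_w$ is obtained from that of $Z_v$ by contracting the finite edges.

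We call $Z$ **nondegenerate** if $\lambda(\delta)\ne0$ for the thickness $\delta$ of every node of $Z_v$. At finite nodes this condition is automatic.

**Proposition 2.3.** *Let $Y$ be a proper hyperbolic curve over $K$ with $\overline Y$ nondegenerate. If $\Pi_Y\to G$ splits, then $G$ stabilises a component or a node of $\overline Y_v$.*

**Proposition 2.4.** *Let $X$ be a proper hyperbolic curve over $K$. There is a finite étale cover of $\overline X$ such that every connected Galois étale cover of $\overline X$ dominating it is nondegenerate.*

We first explain why these propositions suffice.

*Proof of Theorem C.* Let $s$ be a section of $\Pi_X$, with image $s_N$ at level $N$. The main point is to show that $X(K)\neq\emptyset$ when $X$ is proper.

Assume that $X$ is proper, and let $Z^N\to\overline X$ be the cover defined by $\Delta_X(N)$. Through $s$, the group $G$ acts on $Z^N$, with quotient $X_{s_N}$. The fundamental group of this quotient contains $s(G)$. For large $N$, Propositions 2.3 and 2.4 show that $G$ stabilises a component or a node of $Z^N_v$, and hence of $Z^N_w$. These sets of components and nodes are finite. So $G$ stabilises a compatible system of components of the curves $Z^N_w$, or a compatible system of nodes.

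Since $\overline K/K$ is unramified for $w$, the $w$-stable model of $X$ descends to the ring $\mathcal O_w\subset K$. Its special fibre is a stable curve over $k$, whose smooth $k$-points lift to $X(K)$ by Hensel's lemma. The models of the $X_{s_N}$ descend likewise.

*Case 1: a system of components is stabilised.* Let $c$ be its image in $\overline X_w$. Then $U_c$ is defined over $k$. By Fact 2.2(iii), $G$ acts semilinearly on the universal cover of $U_{c,\overline k}$. This is a section of $\Pi_{U_c}$.

The section lifts to an étale cover $V\to U_c$ whose compactification has genus at least $2$. By (SC), that compactification has a $k$-point, and hence infinitely many. So $U_c(k)\neq\emptyset$, and $X(K)\ne\emptyset$.

*Case 2: a system of nodes is stabilised.* Let $e$ be its image in $\overline X_w$, a $k$-rational node. If its branches are rational, the normalisation of a component has a $k$-point, and hence infinitely many. We conclude as in Case 1.

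Otherwise the branches are conjugate over a quadratic extension $k'/k$. Put $K'=Kk'$, and write $\mathrm{Nm}$ for the norm induced by $k'/k$. The henselisation of the descended model at $e$ has an equation
$$\mathrm{Nm}(x)=a,\qquad a\in K^\times,\quad w(a)>0,$$
where $x$ and its conjugate are node coordinates over $K'$ (cf. [Deligne], 1.3).

Choose $N$ such that the ramification index $m$ of $Z^N_w$ above $e$ is even. The stabilised node $e'$ of $Z^N_w$ has the same field of branches. So the model of $X_{s_N}$ has an equation $\mathrm{Nm}(x')=a'$ at $e'$, with $a'\in K^\times$. By Fact 2.2 we may assume $x=ux'^m$ for a unit $u$. Thus
$$a=\mathrm{Nm}(u)\,a'^m .$$
The element $a/a'^m\in K$ is a $w$-unit with residue $\mathrm{Nm}(u(e'))$. Units with residue $1$ are squares, so $a/a'^m$ is a norm from $K'$. So is the square $a'^m$. Hence $a=\mathrm{Nm}(z)$ for some $z\in K'$, and $w(z)=w(a)/2>0$. Since $\mathcal O_w$ is henselian, the solution $x=z$ defines a point of $X(K)$.

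This proves that $X(K)\ne\emptyset$ in the proper case.

Now let $X$ be any hyperbolic curve. For large $N$, the compactification of $X_{s_N}$ has genus at least $2$ and carries a section. It therefore has a $K$-point, and hence infinitely many. The images of the sets $X_{s_N}(K)$ in $X(K)$ form a decreasing sequence of non-empty definable sets. As $K$ is $\aleph_1$-saturated, they have a common point $x$. The section attached to $x$ is conjugate to $s$ at every level. By compactness of $\Delta_X$, it is conjugate to $s$. ∎

*Proof of Proposition 2.3.* Let $Y_0=\overline Y,Y_1,Y_2,\dots$ be a cofinal tower of characteristic Galois étale $\ell$-covers. A section of $\Pi_Y$ makes $G$ act semilinearly on this tower.

Let $\Gamma_n$ be the bipartite graph whose vertices are the components and the nodes of $Y_{n,v}$, and whose edges are the branches at the nodes. Set $T=\varprojlim\Gamma_n$. Coverings of $\Gamma_n$ define étale covers of $Y_{n,v}$, which lift uniquely to the stable model. Hence $\varprojlim H_1(\Gamma_n,\mathbb F_\ell)=0$, which means that $T$ is a pro-$\ell$ tree.

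We use two properties of pro-$\ell$ trees ([Ribes], §4.1). A finite $\ell$-group acting on one fixes a vertex. The fixed locus of a pro-$\ell$ group is empty or is a connected profinite graph.

Choose an open normal subgroup $G'\subset G$ which acts trivially on $\Gamma_0$ and on $H_1(\overline Y,\mathbb F_\ell)$, and such that $I'=I\cap G'$ acts trivially on $\overline Y_v$.

Then $G'$ acts on $T$ through a pro-$\ell$ group. Indeed, it acts trivially on the Frattini quotient of $H_n=\operatorname{Gal}(Y_n/\overline Y)$, and so acts on $H_n$ through an $\ell$-group. The kernel of this action commutes with the transitive action of $H_n$ on each fibre of $\Gamma_n\to\Gamma_0$. It therefore acts on that fibre through a subquotient of $H_n$.

Let $\tau$ generate an $\ell$-Sylow subgroup of $I'$, and let $\Phi\subset T$ be its fixed locus. By the preceding paragraph, $\Phi$ is the fixed locus of $I'$. Since $I'$ is normal in $G$, the locus $\Phi$ is $G$-stable. We show that it has a canonical vertex.

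*Step 1: $\Phi$ is non-empty.* Fix $n$. Let $T_n$ be the universal pro-$\ell$ covering of the graph $\Gamma_n$. It is a pro-$\ell$ tree, whose group $F_n$ of deck transformations is free pro-$\ell$. It comes from a canonical subtower of the $\ell$-covers of $Y_n$, so $G$ acts on it.

The open subgroup $G_n\subset G$ acting trivially on $\Gamma_n$ acts on $T_n$ by a homomorphism $G_n\to F_n$. The image is free pro-$\ell$. It is also metabelian, because $\ell\ne p$. Hence it is trivial or isomorphic to $\mathbb Z_\ell$.

Every $\mathbb Z_\ell$-extension of a $p$-adic local field is unramified, so $I\cap G_n$ acts trivially on $T_n$. Thus $\tau$ acts on $T_n$ through a finite $\ell$-group and fixes a vertex. It then fixes a vertex of $\Gamma_n$. Letting $n$ vary, we find that $\Phi$ is non-empty, and therefore connected.

*Step 2: for $n$ large, if $\tau$ fixes a node of $Y_{n,v}$ and both its branches, then it acts non-trivially on one of the components through that node.*

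Let $xy=a$ be an equation at the node. By Fact 2.2(i), $\tau(x)=ux$ and $\tau(y)=u'y$, where $u,u'$ are units with $uu'=\tau(a)/a$. If $\tau$ acts trivially on both branches, then $u$ and $u'$ have residue $1$. So does $\tau(a)/a$.

On the other hand $v(a)=\delta/m$, where $\delta$ is the thickness of the node of $\overline Y_v$ below and $m$ is the ramification index. There are finitely many such $\delta$, and $\lambda(\delta)\ne0$ for each of them. By Fact 2.2(iii), the $\ell$-power $m$ tends to infinity with $n$. For large $n$ this contradicts Lemma 2.1.

*Step 3: the shape of $\Phi$.* Fix $n$ as in Step 2. Let $A$ be the set of component vertices of $\Phi$ for which $\tau$ acts non-trivially on the corresponding component of $Y_{n,v}$. It is open and closed in the vertex set of $\Phi$.

A vertex in $A$ lies on at most one edge of $\Phi$. To see this, let $c$ be its image in $\overline Y_v$. By Fact 2.2(iii), $\tau$ induces a non-trivial deck transformation of the universal pro-$\ell$ cover of $U_c$. Such a transformation fixes at most one cusp, since the inertia groups of distinct cusps meet trivially. (Pass to a finite cover on which the two cusps are distinct and there is a third cusp. Their inertia groups are then independent in the abelianisation.)

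Let $E$ be the set of node vertices of $\Phi$. Both edges at any $e\in E$ lie in $\Phi$, because $\tau$ acts trivially on $\Gamma_0$. By Step 2, at least one neighbour of $e$ is in $A$. Define $\psi(e)$ to be the neighbour outside $A$ if there is one, and to be $e$ otherwise. This is a continuous map from $E$ to the profinite set of vertices. If two distinct nodes have a common neighbour, that neighbour is outside $A$, so $\psi$ takes the same value on both.

Suppose that $\psi$ is not constant. Then $E$ splits into two non-empty open and closed subsets with no common neighbour. Together with their edges and neighbours, these give two disjoint closed subgraphs containing all edges of $\Phi$. An open and closed set of vertices which separates the two subgraphs disconnects $\Phi$. This is impossible, so $\psi$ is constant.

There are now three possibilities. If $E$ is empty, then $\Phi$ is a single vertex. If $E$ has one element, then $\Phi$ has a unique node vertex. Otherwise, the value of $\psi$ is the unique component vertex lying on at least two edges of $\Phi$. In each case the vertex just described is fixed by $G$, and so is its image in $\Gamma_0$. ∎

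*Proof of Proposition 2.4.* We begin with a consequence of (RNS). Let $U$ be a hyperbolic curve over $\overline k$, and $\xi$ a point of type 2 of its Berkovich analytification. Then:

$(*)$ *There is a Galois étale cover of $U$ on which all points above $\xi$ have positive genus.*

Indeed, first pass to a cover whose compactification has genus at least $2$. Applying (RNS) to the compactification makes some point above $\xi$ correspond to a component of a stable reduction. By Fact 2.2(iii), a further $\ell$-cover gives it positive genus. Now take the Galois closure over $U$. The conclusion of $(*)$ persists in all larger covers.

Let $Z\to\overline X$ be a Galois étale cover. Only its infinite nodes need to be considered. Let $e'$ be a node of $Z_w$, lying over a node $e$ of $\overline X_w$ with ramification index $m$. Choose equations $x'y'=a'$ and $xy=a$ of the *$v$-stable* models at the specialisations of $e'$ and $e$. The thicknesses are $\delta'=v(a')$ and $\delta=v(a)$.

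These are also equations of the $w$-stable models at $e'$ and $e$. By Fact 2.2 for $w$, after ordering the coordinates we have $x=ux'^m$ and $y=u'y'^m$, with $u,u'$ units at $e'$. Put $b=u(e')$ and $b'=u'(e')$, which lie in $\overline k^\times$. The $w$-unit $a/a'^m=uu'$ has residue $bb'$. Hence
$$m\,\delta'=\delta-v(b)-v(b'). \tag{2.1}$$

We claim that, given an integer $d>0$, we have $v(b),v(b')\ge d$ at all nodes once $Z$ is large enough.

Let $C$ be the normalisation of the component $c$ of $\overline X_w$ which carries the branch $y=0$. Reduce the $v$-stable model modulo the maximal ideal of $w$. The local equation becomes $xy=0$ over $\mathcal O_{\overline k}$. So $x$ is a coordinate on an open unit disc $B\subset C^{\mathrm{an}}$ centred at the point given by this branch. In the same way, $x'$ is a coordinate on an open unit disc $B'$ in the corresponding cover $C'$ of $C$. Near its centre,
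$$x=b\,x'^m+\text{higher terms}.$$

Let $\xi\in B$ be the Gauss point of the disc $v(x)\ge d$. By Fact 2.2(iii) for $w$, once $Z$ is large, $C'$ dominates the cover of $U_c$ supplied by $(*)$. A disc contains no point of positive genus, so the image of $B'$ avoids $\xi$. This image is connected and contains the centre of $B$. It therefore lies in the open disc $v(x)>d$.

It follows that all coefficients of $x$, as a power series in $x'$, have valuation at least $d$. In particular $v(b)\ge d$. The same argument applies to $b'$. As $\overline X_w$ has finitely many nodes, the claim follows.

Finally, applying $\lambda$ to (2.1) gives
$$m\,\lambda(\delta')=\lambda(\delta)-v(b)-v(b').$$
Here $v(b)+v(b')$ is a rational number, at least $2d$. The number $\lambda(\delta)$ ranges over a finite subset of $\mathbb Q_\ell$ which depends only on $X$. Choose $d$ so that $2d$ exceeds every rational number in this subset. Then $\lambda(\delta')\neq0$ for all sufficiently large $Z$. ∎

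Theorem C, and with it Theorem A and Corollary B, is now proved.

## §3. Proof of Theorem D

Choose $N'$ such that $\Delta_C(N')\subset\Delta_X(N)$ whenever $X\to C$ is a geometrically connected étale cover of degree $g-1$ of a proper curve of genus $2$. Let $M$ be the order of $Q=\Delta_C[N']$. Both integers depend only on $g$ and $N$.

For each $p$, choose an elliptic curve over $\mathbb F_p$ with at least three rational points, and glue two of them. Deform the resulting stable curve to a stable curve $\mathcal C$ over $\mathbb Z_p$ with local equation $xy=p^M$ at the node. Its generic fibre $C$ has genus $2$. The third point lifts to a point of $C(\mathbb Q_p)$. For every finite $k/\mathbb Q_p$, the section attached to this point gives
$$\Pi_{C_k}[N']=Q\rtimes G_k .$$

Choose $k_p/\mathbb Q_p$ finite such that its inertia group acts trivially on $Q$. If $p\nmid M$, we may take $k_p=\mathbb Q_p$. Indeed, inertia acts on the prime-to-$p$ fundamental group through powers of the $M$-th power of the Dehn twist along the vanishing cycle $\alpha$. This $M$-th power multiplies one standard generator by $\alpha^M$ and fixes the others, so it is trivial on $Q$.

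Now let $k/k_p$ be finite. A cycle of $g-1$ copies of the elliptic curve is a $\mathbb Z/(g-1)$-torsor over the special fibre. It is trivial at every point of that fibre with values in a finite field. It lifts to an étale torsor over $\mathcal C$, which is then trivial at every point of $C(k)=\mathcal C(\mathcal O_k)$. We obtain a homomorphism
$$\theta:Q\rtimes G_k\to\mathbb Z/(g-1)$$
which is surjective on $Q$ and vanishes on all geometric sections.

Since inertia acts trivially on $Q$, we have
$$Q\rtimes G_k=(Q\rtimes\widehat{\mathbb Z})\times_{\widehat{\mathbb Z}}G_k,$$
where $\widehat{\mathbb Z}$ is the unramified quotient of $G_k$. Choose $\gamma\in Q$ with $\theta(\gamma)\ne0$, which is possible because $g\ge3$. Sending Frobenius to $(\gamma,\mathrm{Frob})$ defines a section $t$ of level $N'$. The character $\chi=\theta\circ t$ of $G_k$ is non-trivial.

Let $X\to C_k$ be the cover defined by the kernel of $\theta-\chi$. It is geometrically connected of degree $g-1$, and so has genus $g$. This kernel contains $t(G_k)$, so $X$ has a section of level $N$ by the choice of $N'$. A point of $X(k)$ would give a geometric section of $C_k$ on which $\theta$ equals $\chi\neq0$. Therefore $X(k)=\emptyset$. ∎
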